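\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Mumford-Shah minimizers in tomography]{Existence of Mumford-Shah minimizers in X-ray tomography without pointwise constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Mumford-Shah functional, and its piecewise constant version, when the fidelity term is the $L^2$ misfit of the planar Radon transform. The available existence results for this model bound the unknown or restrict its edge set. We prove that neither is needed: a minimizer exists whenever the filtered back-projection of the datum is locally integrable.

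The direct method does not apply, since lower semicontinuity fails. For every square integrable datum we compute the relaxed functional. It contains an additional term, the total variation of a measure produced by clouds of tiny spots of large amplitude. Existence is obtained by showing that, under the above assumption, such a cloud is never optimal.

\vspace{3pt}\noindent {\bf Keywords}: Mumford-Shah functional, Potts model, Radon transform, free-discontinuity problems, relaxation.

\vspace{3pt}\noindent {\it 2020 Mathematics Subject Classification:} 49J45, 44A12, 49Q20, 94A08.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The Mumford-Shah functional \cite{MS} is widely used to regularize inverse problems, because it yields a reconstruction and a segmentation at the same time (see e.g. \cite{JMP,RS}). A central application is computerized tomography \cite{HSW,RR1,SWFU}. There one is given an approximation $g$ of the Radon transform $\Rad u$ of an unknown density on a bounded set $\Omega\subset\R^2$, and one minimizes
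\begin{equation}\label{I:F}
F(u)=\alpha\int_\Omega|\nabla u|^2\,dx+\beta\,\Ha(J_u)+\|\Rad u-g\|_{L^2}^2,
\end{equation}
where $J_u$ is the jump set of $u$ and $\alpha,\beta>0$. The choice $\alpha=+\infty$, which forces $u$ to be piecewise constant, gives the Potts model.

For the denoising problem the existence of minimizers is classical \cite{AFP,DCL}. For \eqref{I:F} it is not. The length of $J_u$ does not see the size of the jumps, the fidelity term controls only a negative Sobolev norm, and truncation may increase the energy. Existence has therefore been proved after changing the problem. Jiang, Maass and Page \cite{JMP} impose a pointwise constraint $a\le u\le b$. Ramlau and Ring \cite{RR2} restrict the admissible partitions, and Klann and Ramlau \cite{KR} also penalize a norm of the unknown. Fornasier, March and Solombrino \cite{FMS} show that for compact operators minimizers may fail to exist, and recover existence for a restricted class of edge sets. On the other hand, Helin and Lassas \cite{HL} need no constraint in dimension one when the operator gains less than half a derivative. The Radon transform gains exactly half a derivative, and to our knowledge it has remained open whether \eqref{I:F} itself has a minimizer.

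The exponent $1/2$ is critical for the following reason. Spread a mass $m$ uniformly on a disc of radius $r$. The jump costs $2\pi\beta r$, and the squared norm of the Radon transform is $16m^2/(3\pi r)$. For the best $r$ the sum is proportional to $|m|$. Hence a finite mass can be divided among arbitrarily many spots at no extra cost, and a sequence with bounded energy can produce in the limit a ``dust'', described by a measure $\mu$.

Our first result (Theorem \ref{t:relax}) makes this precise. For every $g\in L^2$ the relaxation of \eqref{I:F} is
\begin{equation}\label{I:Fb}
\Fb(u,\mu)=\alpha\int_\Omega|\nabla u|^2\,dx+\beta\,\Ha(J_u)+\lambda\,|\mu|(\overline\Omega)+\|\Rad(u+\mu)-g\|^2_{L^2}.
\end{equation}
Here $\lambda=2\sqrt{\beta/\kappa}$, and $\kappa\in[3/32,1/\pi^2]$ is a universal constant. In particular $F$ is not lower semicontinuous (Remark \ref{r:lsc}). The new term is of the same nature as the strange term of Cioranescu and Murat \cite{CM} and as the limit droplet energy in \cite{GMS}. The closest result we know is due to Muratov, Novaga and Ruffini \cite{MNR}, who met the same balance between perimeter and the kernel $|x|^{-1}$ for charged flat drops. In that model the balance leads to loss of minimizers for large charge.

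Here the outcome is the opposite. Our main result (Theorem \ref{t:main}) states that \emph{$F$ has a minimizer whenever the filtered back-projection of $g$ is locally integrable in $\Omega$}, for all $\alpha\in(0,+\infty]$ and $\beta>0$. No bound, sign condition or smallness assumption is required. This covers the exact data of any integrable density, as long as they are square integrable, perturbed by any noise with half a derivative in the detector variable. Moreover, the minimizers under the constraint $|u|\le M$ subconverge to unconstrained minimizers as $M\to+\infty$ (Corollary \ref{c:box}). For the remaining data in $L^2$ we obtain only a minimizer of \eqref{I:Fb}.

The proof has three main ingredients. Compactness rests on an interpolation inequality for piecewise constant functions which involves the length of the jump set but not the jump heights (Proposition \ref{p:L1}). The lower bound is localized by cutting along Poisson random lines, in the spirit of the averaging methods for Coulomb systems \cite{CLY,GS}. Finally, to exclude dust we collect a little of it into one spot of finite size. As in a Wigner crystal, this lowers the energy by a correlation term. The gain is of lower order than the cost of the spot, so the spot must be very nearly optimal. This is the most delicate point: since the unknown may change sign, distant parts of a spot may attract each other. Suitable spots are constructed in Theorem \ref{t:part}.

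\section{Notation and preliminaries}

\noindent Throughout, $\Omega\subset\R^2$ is a bounded open set with Lipschitz boundary, and functions on $\Omega$ are extended by zero. We write $|E|$ for the Lebesgue measure and $\Per(E)$ for the perimeter of a set $E$, and $\|\mu\|$ for the total variation of a measure $\mu$. The letter $C$ denotes positive constants which may change from line to line.

We refer to \cite{AFP} for the spaces $SBV$ and $GSBV$. By $GSBV^2(\Omega)$ we denote the set of $u\in GSBV(\Omega)$ with $\nabla u\in L^2$ and $\Ha(J_u)<+\infty$, where $J_u\subset\Omega$. It is a vector space \cite[Proposition 2.3]{DFT}. We fix $\alpha\in(0,+\infty]$ and $\beta>0$ and set, with the convention $\infty\cdot0=0$,
$$
MS(u):=\alpha\int_\Omega|\nabla u|^2\,dx+\beta\,\Ha(J_u).
$$
The truncation $u^M:=(u\wedge M)\vee(-M)$ satisfies $MS(u^M)\le MS(u)$. We use Ambrosio's compactness theorem \cite[Theorem 4.36]{AFP} and the decomposition theorem of \cite{ACMM} in the following forms.

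\begin{proposition}\label{p:amb}
Let $(u_k)\subset GSBV^2(\Omega)$ satisfy $\sup_k(\|u_k\|_{L^1}+MS(u_k))<+\infty$. Then a subsequence converges a.e. to some $u\in GSBV^2(\Omega)\cap L^1(\Omega)$, and for every open $A\subset\Omega$
$$
\int_A|\nabla u|^2\,dx\le\liminf_k\int_A|\nabla u_k|^2\,dx,\qquad \Ha(J_u\cap A)\le\liminf_k\Ha(J_{u_k}\cap A).
$$
\end{proposition}

\begin{proposition}\label{p:acmm}
Up to a null set, a set of finite perimeter is the disjoint union of at most countably many indecomposable sets of positive measure, called its components. Here $E$ is indecomposable if it cannot be divided into two sets of positive measure whose perimeters add up to $\Per(E)$.
\end{proposition}

\subsection*{The Radon transform}
We parametrize lines as $\Lambda=\{x_1\cos\theta+x_2\sin\theta=s\}$, with $\theta\in[0,\pi)$ and $s\in\R$, and we set $dG:=d\theta\,ds$. For rectifiable $S$ and measurable $B$,
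\begin{equation}\label{crofton}
\int\#(\Lambda\cap S)\,dG=2\Ha(S),\qquad\int\Ha(\Lambda\cap B)\,dG=\pi|B|.
\end{equation}
In particular the lines separating two points $x,y$ have measure $2|x-y|$. The Radon transform is $\Rad v(\Lambda):=\int_\Lambda v\,d\Ha$. By the Fourier slice theorem \cite{Nat},
$$
\|\Rad v\|^2_{L^2(G)}=I(v):=\frac1{2\pi}\int_{\R^2}\frac{|\hat v(\xi)|^2}{|\xi|}\,d\xi,\qquad \hat v(\xi):=\int e^{-ix\cdot\xi}v\,dx .
$$
Let $\Hm:=\dot H^{-1/2}(\R^2)$, with squared norm $I(v)$ and scalar product $I(v,w)$. Then $\Rad$ extends to an isometry of $\Hm$ onto $L^2(G)$. Given the datum $g\in L^2(G)$, we call $f:=\Rad^{-1}g\in\Hm$ its \emph{filtered back-projection}. If $g\in L^2(0,\pi;H^{1/2}(\R))$, then $f\in L^2(\R^2)$.

The dual of $\Hm$ is $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$, and $I(v,w)=\langle Kv,w\rangle$ with $Kv:=|x|^{-1}*v$. For bounded functions with compact support,
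$$
I(v,w)=\iint\frac{v(x)w(y)}{|x-y|}\,dx\,dy,\qquad\text{and in particular}\quad I(\chi_{B_r})=\frac{16\pi}3r^3 .
$$
Multiplication by a function in $C_c^\infty(\R^2)$ is continuous on $\Hm$. Bounded sets of distributions in $\Hm$ supported in $\overline\Omega$ are relatively compact in $H^{-1}(\R^2)$. The trace on $\R^2$ of a function $\Phi\in H^1(\R^3_+)$ has $\dot H^{1/2}$ norm at most $C\|\nabla\Phi\|_{L^2}$.

\begin{lemma}\label{l:meas}
Let $w\in\Hm$ be a finite measure supported in $\overline\Omega$. Then
\begin{itemize}
\item[(i)] $|w|(S)=0$ for every Borel set $S$ with $\Ha(S)<+\infty$;
\item[(ii)] there are $\psi_j\in C_c^\infty(\Omega)$ such that $\psi_j\to w$ in $\Hm$ and $\|\psi_j\|_{L^1}\le\|w\|$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By inner regularity it suffices to show that $w(S)=0$ when $S$ is compact. Cover $S$ with finitely many discs $B_{r_i}(x_i)$ meeting $S$, with $r_i\le1/j$ and $\sum r_i\le C$. On $\R^3_+$ let $\Phi_j(X):=1\wedge\max_i(2-|X-(x_i,0)|/r_i)^+$. Then $\int|\nabla\Phi_j|^2\le C\sum r_i$. The traces $\varphi_j$ are thus bounded in $\dot H^{1/2}$, and they converge pointwise to $\chi_S$. Since $|S|=0$, they converge weakly to zero, and $w(S)=\lim_j\langle\varphi_j,w\rangle=0$.

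(ii) Split $w$ by a nonnegative smooth partition of unity, translate each piece slightly into $\Omega$, and mollify.
\end{proof}

\subsection*{Piecewise constant functions}
Let $\Pc$ be the set of bounded, compactly supported $q\in SBV(\R^2)$ with $\nabla q=0$ and
$$
L(q):=\Ha(J_q)<+\infty .
$$
Here $J_q$ is the jump set in $\R^2$. We write $m(q):=\int q\,dx$. By \cite[Theorem 4.23]{AFP}, $q=\sum_ic_i\chi_{E_i}$ with disjoint sets $E_i$ and $\sum_i\Per(E_i)\le2L(q)$. Also $\Per(\{q\ne0\})\le L(q)$.

We say that a line or a circle $\Gamma$ is \emph{free} for $q$ if $\{q\neq0\}$ has density zero at $\Ha$-a.e. point of $\Gamma$. If $q',q''$ are the restrictions of $q$ to the two sides of a free $\Gamma$, then
\begin{equation}\label{free}
L(q')+L(q'')=L(q),
\end{equation}
and each component of $\{q\ne0\}$ lies on one side of $\Gamma$. Almost every line which is not free meets $J_q$ at least twice. Hence, by \eqref{crofton},
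\begin{equation}\label{nonfree}
G(\{\Lambda\text{ not free for }q\})\le L(q).
\end{equation}

\begin{lemma}\label{l:quant}
Let $u\in GSBV^2(\Omega)\cap L^\infty(\Omega)$ and $T>0$. Then there is $q\in\Pc$, vanishing outside $\Omega$, such that
$$
|u-q|\le T,\qquad q=0\ \text{ on }\{|u|<T/4\},\qquad\Ha(\Omega\cap J_q\setminus J_u)\le\frac2T\|\nabla u\|_{L^1}.
$$
\end{lemma}
\begin{proof}
Take $q:=T\lfloor(u+\tau)/T\rfloor$ with $\tau\in(T/4,3T/4)$. In $\Omega$ this function jumps only on the essential boundaries of the sets $\{u\ge jT-\tau\}$, $j\in\mathbb Z$. By the coarea formula, the total length of these boundaries outside $J_u$, integrated in $\tau$, is at most $\|\nabla u\|_{L^1}$. It remains to choose $\tau$ accordingly.
\end{proof}

\section{Optimal particle problem}

\noindent The cost of a unit mass of dust is determined by the constants
\begin{equation}\label{kappa}
\kappa:=\sup\left\{\frac{m(q)^2}{L(q)\,I(q)}\colon q\in\Pc,\ q\ne0\right\},\qquad\lambda:=2\sqrt{\beta/\kappa}.
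\end{equation}
This problem is related to that of the minimal energy per particle in the liquid drop model \cite{FL}, but here $q$ may take infinitely many values of either sign.

Testing with a disc gives $\kappa\ge3/32$. Moreover $\pi m(q)=\int\Rad q\,dG$ and $\Rad q=0$ on free lines. Therefore \eqref{nonfree} and the Cauchy-Schwarz inequality give $\kappa\le1/\pi^2$; compare the inequality between capacity and perimeter in \cite{NR}. By \eqref{kappa},
\begin{equation}\label{cell}
\beta L(q)+I(q)\ge\lambda|m(q)|\qquad\text{for every }q\in\Pc .
\end{equation}
We define the \emph{deficit}
$$
\delta(q):=\beta L(q)+I(q)-\lambda m(q)\ge0 .
$$
Under the scaling $q_r(x):=r^{-1}q(x/r)$, each of $m$, $L$, $I$, $\delta$ and the $L^1$ norm is multiplied by $r$. For every $\e>0$ there is $q\in\Pc$ with $\delta(q)<\e m(q)$. Indeed, it suffices to multiply an almost optimal function in \eqref{kappa} by a constant so that $m(q)>0$ and $\beta L(q)=I(q)$.

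We first show that $m(q)$ in \eqref{kappa} can be replaced by $\|q\|_{L^1}$, at the price of a larger constant. The covering in the proof is that of the boxing inequality \cite{Gu}.

\begin{proposition}\label{p:L1}
There is a universal constant $C$ such that
$$
\|q\|_{L^1}^2\le C\,L(q)\,I(q)\qquad\text{for every }q\in\Pc .
$$
\end{proposition}
\begin{proof}
\textit{Step 1: one set.} Let $E$ be a bounded set of finite perimeter with $|E|>0$. We construct a nonnegative $\Phi\in H^1(\R^3_+)$ whose trace $\varphi$ satisfies
\begin{equation}\label{test}
\varphi=0\ \text{ a.e. outside }E,\qquad\int\varphi\,dx\ge\frac{|E|}8,\qquad\int|\nabla\Phi|^2\le C\Per(E).
\end{equation}
Let $\eta>0$ be a small universal constant, fixed below, and consider a grid of open squares of side $r$. Call a square $Q$ good if $|Q\cap E|\ge r^2/2$ and $\Per(E;Q)\le\eta r$. By the relative isoperimetric inequality, every other square satisfies $|Q\cap E|\le C_\eta r\Per(E;Q)$. Choose $r:=|E|/(2C_\eta\Per(E))$. Then the good squares contain at least half of $E$, and their number $N$ satisfies
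\begin{equation}\label{count}
|E|/2\le Nr^2\le2|E| .
\end{equation}

Let $Q$ be good, with centre $x_Q$. For small $\eta$, the relative isoperimetric inequality gives $|Q\setminus E|\le r^2/8$. Let $Q_i$, with sides $s_i$ and centres $x_i$, be the maximal dyadic subsquares of $Q$ such that $|Q_i\setminus E|>s_i^2/8$. They cover almost all of $Q\setminus E$. By maximality $|Q_i\setminus E|\le s_i^2/2$, so $s_i\le C\Per(E;Q_i)$ and $\sum_is_i\le C\eta r$. For $(x,t)\in\R^3_+$ set
$$
\Phi_Q(x,t):=\left(\Big(1-2\,\frac{|x-x_Q|_\infty+t}{r}\Big)^+-\sup_i\Big(2-2\,\frac{|x-x_i|_\infty+t}{s_i}\Big)^+\right)^+ .
$$
The trace of $\Phi_Q$ vanishes a.e. outside $Q\cap E$. Its integral is at least $r^2/3-4\sum_is_i^2$, which exceeds $r^2/4$ for small $\eta$. Moreover $\int|\nabla\Phi_Q|^2\le C(r+\sum_is_i)\le Cr$. By \eqref{count}, the sum $\Phi$ of the functions $\Phi_Q$, which have disjoint supports, satisfies \eqref{test}.

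\textit{Step 2: conclusion.} Write $q=\sum_ic_i\chi_{E_i}$ with $c_i\ne0$, and let $\Phi_i$, with trace $\varphi_i$, be given by Step 1 for $E_i$. For $n\in\mathbb N$ set
$$
\Phi:=\max_{i\le n,\ c_i>0}\Phi_i-\max_{i\le n,\ c_i<0}\Phi_i ,
$$
where an empty maximum is zero. Then $\int|\nabla\Phi|^2\le C\sum_i\Per(E_i)\le CL(q)$. Since the $E_i$ are disjoint, the trace of $\Phi$ is $\varphi=\sum_{i\le n}\operatorname{sgn}(c_i)\varphi_i$. Hence
$$
\frac18\sum_{i\le n}|c_i||E_i|\le\int q\varphi\,dx\le C\,I(q)^{1/2}L(q)^{1/2},
$$
and we let $n\to+\infty$.
\end{proof}

The existence proof requires particles of bounded mass and radius $R$ whose deficit is much smaller than $1/R$.

\begin{theorem}\label{t:part}
There are constants $c_0,C_0>0$ and, for every large $R$, a function $U_R\in\Pc$ vanishing outside $B_{2R}$ such that
$$
m(U_R)\ge c_0,\qquad\|U_R\|_{L^1}\le C_0,\qquad\lim_{R\to+\infty}R\,\delta(U_R)=0 .
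$$
\end{theorem}
\begin{proof}
For $\e\in(0,1]$ set $\Psi(q):=\e m(q)-\delta(q)$, and call $q\in\Pc$ \emph{$\e$-efficient} if $\Psi(q)>0$. In this case $\beta L(q)+I(q)<(\lambda+1)m(q)$. By Proposition \ref{p:L1} there is $C_0\ge1$, depending only on $\beta$, such that
\begin{equation}\label{eff}
L(q)\le C_0\,m(q),\qquad\|q\|_{L^1}\le C_0\,m(q)
\end{equation}
for every $\e$-efficient $q$. Put $\gamma:=1/(4C_0)$ and $R_0:=2C_0^3$. We call an $\e$-efficient $q$ \emph{concentrated} if $\int_B|q|\,dx\ge\gamma\,m(q)$ for some disc $B$ of radius $R_0\,m(q)$.

\medskip

\textit{Step 1: splitting along a line.} Let $q$ be $\e$-efficient, not concentrated, and supported in $B_D$. For a line $\Lambda$ let $q',q''$ be the restrictions of $q$ to its two sides, and set $X(\Lambda):=I(q',q'')$. Then
$$
X(\Lambda)=\frac12\iint_{\{\Lambda\text{ separates }x,y\}}\frac{q(x)q(y)}{|x-y|}\,dx\,dy .
$$
The lines separating $x$ and $y$ have measure $2|x-y|$, so $\int X\,dG=m^2$, where $m:=m(q)$. By \eqref{nonfree} and \eqref{eff}, distinguishing between $|x-y|<R_0m$ and $|x-y|\ge R_0m$,
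\begin{align*}
\int_{\{\Lambda\text{ not free}\}}|X|\,dG&\le\frac12\iint|q(x)||q(y)|\min\Big\{2,\frac{L(q)}{|x-y|}\Big\}\,dx\,dy\\
&\le\Big(C_0\gamma+\frac{C_0^3}{2R_0}\Big)m^2=\frac{m^2}2 .
\end{align*}
The lines meeting $B_D$ have measure $2\pi D$, and $X=0$ on the others. Hence there is a free line with $X(\Lambda)\ge m^2/(4\pi D)$. For this line \eqref{free} gives
\begin{equation}\label{split}
\Psi(q')+\Psi(q'')=\Psi(q)+2X(\Lambda)\ge\Psi(q)+\frac{m(q)^2}{2\pi D}.
\end{equation}

\medskip

\textit{Step 2: for every $\e$ there is a concentrated $\e$-efficient function.} Suppose not, and fix an $\e$-efficient $q$, supported in $B_D$. Let $\mathcal Q_0:=\{q\}$. We obtain $\mathcal Q_{n+1}$ by splitting every member of $\mathcal Q_n$ as in Step 1 and discarding the pieces which are not $\e$-efficient. The members of $\mathcal Q_n$ are restrictions of $q$ to disjoint unions of components of $\{q\ne0\}$. The sums $S_n:=\sum_{v\in\mathcal Q_n}\Psi(v)$ satisfy, by \eqref{split},
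$$
S_{n+1}\ge S_n+\frac1{2\pi D}\sum_{v\in\mathcal Q_n}m(v)^2,\qquad S_n\le\sum_{v\in\mathcal Q_n}\|v\|_{L^1}\le\|q\|_{L^1}.
$$
Therefore $\max_{v\in\mathcal Q_n}m(v)\to0$, and by \eqref{eff} also $\max_{v\in\mathcal Q_n}\|v\|_{L^1}\to0$. Each component of $\{q\neq0\}$ carries a positive part of $\|q\|_{L^1}$ and is never divided, so it is eventually discarded. By Proposition \ref{p:acmm} and dominated convergence, $\sum_{v\in\mathcal Q_n}\|v\|_{L^1}\to0$. This contradicts $S_n\ge S_0>0$.

\medskip

\textit{Step 3: truncation along a circle.} By Step 2, after scaling and translation, there are $q_k\in\Pc$ with
$$
\delta(q_k)\le\frac1k,\qquad L(q_k)\le C_0,\qquad\|q_k\|_{L^1}\le C_0,\qquad\int_{B_{R_0}}|q_k|\,dx\ge\gamma .
$$
Along a subsequence, $|q_k|\,dx$ converges locally weakly$^*$ to a finite measure $\sigma$ on $\R^2$.

The set $\{q_k\ne0\}$ has perimeter at most $C_0$, hence area at most $C_0^2/(4\pi)$. Almost every circle $\partial B_\rho$ which is not free either meets the essential boundary of this set or is essentially contained in it. The radii of the first kind have measure at most $C_0$. Those of the second kind in $(R,2R)$ have measure at most $C/R$. So, for large $R$ and every $k$, the free radii fill at least half of $(R,2R)$. Set
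$$
Y_k(\rho):=\int_{B_\rho}\int_{\R^2\setminus B_\rho}\frac{|q_k(x)||q_k(y)|}{|x-y|}\,dy\,dx .
$$
For every $R'>2R$ we have
\begin{align*}
\int_R^{2R}Y_k\,d\rho&\le\int_{B_{2R}}\int_{\R^2\setminus B_R}|q_k(x)||q_k(y)|\,\frac{\min\{|x-y|,R\}}{|x-y|}\,dy\,dx\\
&\le C_0\int_{\{R\le|y|\le R'\}}|q_k|\,dy+\frac{C_0^2R}{R'-2R}.
\end{align*}
Letting $k\to+\infty$ and then $R'\to+\infty$, we get $\limsup_k\int_R^{2R}Y_k\,d\rho\le C_0\,\sigma(\R^2\setminus B_R)$. We can thus choose $k\ge R^2$ and a free radius $\rho\in(R,2R)$ such that
$$
Y_k(\rho)\le\frac2R\Big(C_0\,\sigma(\R^2\setminus B_R)+\frac1R\Big).
$$
Define $U_R:=q_k\chi_{B_\rho}$. By \eqref{free},
$$
\delta(U_R)\le\delta(U_R)+\delta(q_k-U_R)\le\delta(q_k)+2Y_k(\rho)=o(1/R).
$$
Finally, for $R\ge R_0$ Proposition \ref{p:L1} yields
$$
\gamma\le\|U_R\|_{L^1}\le C\big(\beta L(U_R)+I(U_R)\big)=C\big(\lambda m(U_R)+\delta(U_R)\big),
$$
so that $m(U_R)$ is bounded below by a positive constant for large $R$.
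\end{proof}

\section{The relaxed functional}

\noindent In this section the datum $g=\Rad f$ is an arbitrary element of $L^2(G)$. Let $\X$ be the set of pairs $(u,\mu)$ such that
\begin{itemize}
\item $u\in GSBV^2(\Omega)\cap L^1(\Omega)$ and $MS(u)<+\infty$;
\item $\mu$ is a finite signed measure on $\overline\Omega$;
\item $u+\mu\in\Hm$.
\end{itemize}
On $\X$ we define
$$
\Fb(u,\mu):=MS(u)+\lambda\|\mu\|+I(u+\mu-f).
$$
A function $u$ is \emph{admissible} if $(u,0)\in\X$. For $u\in GSBV^2(\Omega)\cap L^1(\Omega)$ this just means that \eqref{I:F} is finite, and then $F(u)=\Fb(u,0)$.

We say that $(u_k,\mu_k)\to(u,\mu)$ if $u_k\to u$ in measure and $u_k+\mu_k\to u+\mu$ in $H^{-1}(\R^2)$. This convergence comes from a metric. When $\mu_k=0$ we write $u_k\to(u,\mu)$.

\begin{theorem}\label{t:relax}
The functional $\Fb$ is the relaxation of $F$. More precisely:
\begin{itemize}
\item[(i)] if $\sup_kF(u_k)<+\infty$, then a subsequence of $(u_k)$ converges to some $(u,\mu)\in\X$;
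\item[(ii)] if $u_k\to(u,\mu)\in\X$, then $\liminf_kF(u_k)\ge\Fb(u,\mu)$;
\item[(iii)] for every $(u,\mu)\in\X$ there are admissible functions $u_k\in L^\infty(\Omega)$ such that $u_k\to(u,\mu)$ and $\limsup_kF(u_k)\le\Fb(u,\mu)$.
\end{itemize}
\end{theorem}
\begin{proof}
In the first two steps we assume that $\sup_kF(u_k)<+\infty$ and that each $u_k$ belongs to $L^\infty(\Omega)$, with no uniform bound. This last assumption is removed in Step 4.

\medskip

\textit{Step 1: compactness.} The sequence $(u_k)$ is bounded in $\Hm$. Let $q_k$ be given by Lemma \ref{l:quant} with $T=1$. Then $I(q_k)\le C$ and
$$
L(q_k)\le\Ha(J_{u_k})+2\|\nabla u_k\|_{L^1}+\Ha(\partial\Omega)\le C .
$$
By Proposition \ref{p:L1}, $(q_k)$ and hence $(u_k)$ are bounded in $L^1$. Along a subsequence, $u_k\to u$ a.e. as in Proposition \ref{p:amb}, and $u_k$ converges to some $w$ weakly in $\Hm$, strongly in $H^{-1}$, and weakly$^*$ as measures on $\overline\Omega$. Thus $u_k\to(u,\mu)\in\X$ with $\mu:=w-u$.

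\medskip

\textit{Step 2: liminf-inequality.} We may assume that $F(u_k)$ converges, that the convergences of Step 1 hold, and that $D:=\lim_kI(u_k-w)$ exists. By weak convergence,
\begin{equation}\label{BL}
\lim_kI(u_k-f)=I(w-f)+D .
\end{equation}
We claim that for every open set $A\subset\Omega$
\begin{equation}\label{claim}
\lambda|\mu|(A)\le\beta\liminf_k\Ha(J_{u_k}\cap A)+D .
\end{equation}

Fix $\psi\in C_c(A)$ with $|\psi|\le1$, let $\omega$ be its modulus of continuity, and let $0<\rho<\operatorname{dist}(\operatorname{supp}\psi,\partial A)$. For $T\ge1$ let $q_k$ be given by Lemma \ref{l:quant}, and set
$$
b_k:=u_k-q_k,\qquad e(T):=\int_\Omega\min\{u^2/T,|u|\}\,dx .
$$
Then $e(T)\to0$ as $T\to+\infty$. We have $|b_k|\le4\min\{|u_k|,T\}$, so $\|q_k\|_{L^1}\le C$ independently of $k$ and $T$. Moreover $b_k\to u$ a.e. on $\{|u|<T/4\}$. By Fatou's lemma,
\begin{equation}\label{errors}
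\limsup_k\Big(T\,|\{q_k\ne0\}|+\frac1T\|b_k\|_{L^2}^2+\|b_k-u\|_{L^1}\Big)\le C\,e(T).
\end{equation}

We now cut the plane along a Poisson line process with intensity measure $(T/2)\,G$; see \cite{SW}. We use three properties of this process.
\begin{itemize}
\item Two points $x,y$ lie in the same cell with probability $e^{-T|x-y|}$.
\item The expected length of the lines inside a set $B$ is $\pi T|B|/2$.
\item The probability $\pi_T$ that the cell containing a given point has diameter larger than $\rho$ does not depend on the point, and $\pi_T\to0$ as $T\to+\infty$. This follows by scaling, since the cells are almost surely bounded.
\end{itemize}
The Fourier transform of $e^{-T|x|}/|x|$ is $2\pi(|\xi|^2+T^2)^{-1/2}$. Summing over all cells $Z$, we therefore get
$$
\Ex\sum_ZI(q_k\chi_Z)=I_T(q_k),\qquad\text{where}\quad I_T(v):=\frac1{2\pi}\int\frac{|\hat v(\xi)|^2}{\sqrt{|\xi|^2+T^2}}\,d\xi .
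$$
Note that $I_T\le I$ and $I_T(v)\le2\pi T^{-1}\|v\|_{L^2}^2$. Writing $q_k=(u_k-w)+w-b_k$ and using \eqref{errors}, we obtain
\begin{equation}\label{yuk}
\limsup_kI_T(q_k)^{1/2}\le D^{1/2}+I_T(w)^{1/2}+C\,e(T)^{1/2},
\end{equation}
and $I_T(w)\to0$ as $T\to+\infty$ by dominated convergence.

Let $\mathcal Z$ be the family of the cells which meet $\operatorname{supp}\psi$ and have diameter at most $\rho$. Their closures are contained in $A$. Hence
$$
\Ex\sum_{Z\in\mathcal Z}L(q_k\chi_Z)\le\Ha(J_{u_k}\cap A)+\frac2T\|\nabla u_k\|_{L^1}+\pi T\,|\{q_k\ne0\}| .
$$
Replacing $\psi$ by one of its values on each $Z\in\mathcal Z$, we also get
$$
\int\psi q_k\,dx\le\Ex\sum_{Z\in\mathcal Z}|m(q_k\chi_Z)|+(\omega(\rho)+\pi_T)\|q_k\|_{L^1}.
$$
We apply \eqref{cell} to each $q_k\chi_Z$ and combine these estimates:
$$
\lambda\int\psi q_k\,dx\le\beta\,\Ha(J_{u_k}\cap A)+I_T(q_k)+C\Big(\frac1T+T|\{q_k\ne0\}|+\omega(\rho)+\pi_T\Big).
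$$
By \eqref{errors}, $\liminf_k\int\psi q_k\,dx\ge\int\psi\,d\mu-Ce(T)$. We let $k\to+\infty$, then $T\to+\infty$ using \eqref{errors} and \eqref{yuk}, and then $\rho\to0$. Taking the supremum over $\psi$ gives \eqref{claim}.

Now let $S\subset J_u$ be compact and let $N$ be a small open neighbourhood of $S$ in $\Omega$. We use Proposition \ref{p:amb} for the gradient term on $\Omega$ and for the jump term on $N$. Together with \eqref{BL}, and with \eqref{claim} for $A=\Omega\setminus\overline N$, this gives
$$
\lim_kF(u_k)\ge\alpha\int_\Omega|\nabla u|^2\,dx+\beta\,\Ha(S)+\lambda|\mu|(\Omega\setminus\overline N)+I(w-f).
$$
By Lemma \ref{l:meas}(i), $|\mu|(S\cup\partial\Omega)=0$. We shrink $N$ to $S$ and take the supremum over $S$ to conclude.

\medskip

\textit{Step 3: limsup-inequality.} Let $(u,\mu)\in\X$ and $w:=u+\mu$. The pairs $(u^M,w-u^M)$ converge to $(u,\mu)$, and
$$
\Fb(u^M,w-u^M)\le\Fb(u,\mu)+\lambda\|u-u^M\|_{L^1}.
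$$
Since $w-u^M\in\Hm$, it can be approximated as in Lemma \ref{l:meas}(ii). By a diagonal argument we may therefore assume that $u$ is bounded and $\mu=\psi\,dx$, with $0\ne\psi\in C_c^\infty(\Omega)$. (If $u$ is bounded and $\mu=0$ there is nothing to prove.)

Fix $\e>0$ and $U\in\Pc$ with $m(U)=1$ and $\delta(U)\le\e$. Let $y_1,\dots,y_n$ be independent random points with density $|\psi|/\|\psi\|_{L^1}$. Set
$$
r:=\frac{\|\psi\|_{L^1}}n,\qquad q_n:=\sum_{i=1}^n\operatorname{sgn}\psi(y_i)\,U_r(\cdot-y_i).
$$
For large $n$ the function $q_n$ is supported in $\Omega$. Moreover $|\{q_n\ne0\}|\le Cnr^2\to0$ and $L(q_n)\le\|\psi\|_{L^1}L(U)$. The mean $\Ex q_n=\psi*(r^{-1}U_r)$ converges to $\psi$ in $\Hm$. By independence,
\begin{gather*}
\Ex\,I(q_n-\Ex q_n)\le nI(U_r)=\|\psi\|_{L^1}I(U),\\
\Ex\|q_n-\Ex q_n\|_{H^{-1}}^2\le n\|U_r\|^2_{H^{-1}}\le Cnr^2|\log r|\le C\,\frac{\log n}n .
\end{gather*}
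Since $\beta L(U)+I(U)\le\lambda+\e$, it follows that
$$
\limsup_n\Ex\Big(F(u+q_n)+\sqrt n\,\|q_n-\Ex q_n\|_{H^{-1}}^2\Big)\le\Fb(u,\mu)+\e\|\psi\|_{L^1}.
$$
For each $n$ we choose a realization for which the quantity in brackets does not exceed its mean. Then $u+q_n\to(u,\mu)$, and (iii) follows by letting $\e\to0$ diagonally.

\medskip

\textit{Step 4: unbounded functions.} Let $(u_k)$ be any sequence of admissible functions. Apply (iii) to the pair $(u_k,0)$. This gives $\tilde u_k\in L^\infty(\Omega)$, at distance at most $1/k$ from $u_k$ in the metric above, with $F(\tilde u_k)\le F(u_k)+1/k$. Steps 1 and 2 for $(\tilde u_k)$ yield (i) and (ii) for $(u_k)$.
\end{proof}

\begin{remark}\label{r:lsc}
Let $f=t\psi$ with $0\ne\psi\in C_c^\infty(\Omega)$, and let $\alpha<+\infty$. Then $\Fb(0,f)=\lambda t\|\psi\|_{L^1}$, whereas $F(0)$ and $F(f)$ are positive multiples of $t^2$. A recovery sequence for $(0,f)$ converges to $0$ in measure and to $f$ weakly in $\Hm$. Thus for large $t$ the functional $F$ is lower semicontinuous for neither convergence.
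\end{remark}

\section{Existence of minimizers}

\noindent By Theorem \ref{t:relax}, the functional $\Fb$ attains its minimum and $\min\Fb=\inf F$. From now on we assume that
\begin{equation}\label{H}
\text{the restriction of $f=\Rad^{-1}g$ to $\Omega$ belongs to }L^1_{\rm loc}(\Omega).
\end{equation}

\subsection{Optimality conditions}
For fixed $u$, the minimization in $\mu$ is a double obstacle problem for the half-Laplacian. The next statement is a qualitative form of the Lewy-Stampacchia inequality \cite{LS}. We give a direct proof, because $u$ and $\mu$ need not belong to $\Hm$ separately.

\begin{proposition}\label{p:opt}
Assume \eqref{H} and let $(u,\mu)$ minimize $\Fb$. Set $w:=u+\mu$, $p:=K(f-w)$ and $z:=\lambda/2-p$. Then $0\le z\le\lambda$ a.e. in $\Omega$, and $\mu$ is absolutely continuous. Denoting its density again by $\mu$, for a.e. $x$ with $\mu(x)>0$ we have
\begin{equation}\label{cubic}
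z(x)=0,\qquad\limsup_{t\to0}\frac1{t^3}\int_{B_t(x)}z\,dy<+\infty .
\end{equation}
\end{proposition}
\begin{proof}
\textit{Step 1: the contact set.} Let $w'\in\Hm$ be a finite measure on $\overline\Omega$. We compare $(u,\mu)$ with $(u,\mu+s(w'-w))$ and let $s\to0^+$. By the convexity of the total variation,
\begin{equation}\label{VI}
\lambda\|w'-u\|\ge\lambda\|\mu\|+2\langle p,w'-w\rangle .
\end{equation}
Taking $w'=w+\psi$ with $\psi\in C_c^\infty(\Omega)$ gives $|p|\le\lambda/2$ a.e. in $\Omega$. Taking $w'=u^M$ and letting $M\to+\infty$ gives
\begin{equation}\label{compl}
\langle p,w\rangle-\int_\Omega pu\,dx\ge\frac\lambda2\|\mu\| .
\end{equation}

Let $\bar p\in\dot H^{1/2}(\R^2)$ be the truncation of $p$ at $\pm\lambda/2$. Then $\bar p=p$ a.e. in $\Omega$, and $\langle\bar p,w\rangle=\langle p,w\rangle$ by Lemma \ref{l:meas}(ii). Let
$$
P_t(x):=\frac{t}{2\pi(|x|^2+t^2)^{3/2}},\qquad z_t:=\frac\lambda2-P_t*\bar p .
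$$
We have $0\le z_t\le\lambda$ everywhere, and $P_t*\bar p\to\bar p$ a.e. and in $\dot H^{1/2}$ as $t\to0$. Hence $\int P_t*\bar p\,d\mu$ converges to the left-hand side of \eqref{compl}, which implies
$$
\int z_t\,d\mu^++\int(\lambda-z_t)\,d\mu^-\to0 .
$$
In particular there is a sequence $t_j\to0$ such that
\begin{equation}\label{contact}
z_{t_j}(x)\to0\qquad\text{for $\mu^+$-a.e. }x .
\end{equation}

\medskip

\textit{Step 2: differentiation in $t$.} Since $\hat P_t(\xi)=e^{-t|\xi|}$, we have $\partial_t(P_t*p)=-2\pi P_t*(f-w)$. Fix an open set $\Omega'\subset\subset\Omega$ and $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $\overline{\Omega'}$. By \eqref{H}, $h:=\chi f-u$ belongs to $L^1(\R^2)$. Both $(1-\chi)f\in\Hm$ and $p-\bar p\in L^4$ vanish near $\overline{\Omega'}$. Therefore $P_t*((1-\chi)f)$ and $\partial_tP_t*(p-\bar p)$ are bounded on $\Omega'$ for $t\le1$, and
\begin{equation}\label{dt}
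\partial_tz_t(x)=-2\pi\,P_t*(\mu-h)(x)+O(1)\qquad\text{for }x\in\Omega',\ t\le1 .
\end{equation}

Let $\mu^+_s$ be the singular part of $\mu^+$. By the Besicovitch differentiation theorem, $s^{-2}(\mu-h)(B_s(x))\to+\infty$ as $s\to0$ for $\mu^+_s$-a.e. $x$. As $P_t$ is radially decreasing, this implies $P_t*(\mu-h)(x)\to+\infty$ as $t\to0$. Then \eqref{contact} and \eqref{dt} give $z_t(x)<0$ for small $t$, which is impossible. So $\mu^+_s(\Omega')=0$. Since $\Omega'$ is arbitrary and $|\mu|(\partial\Omega)=0$ by Lemma \ref{l:meas}(i), the measure $\mu^+$ is absolutely continuous. Changing the signs of $u$, $\mu$ and $f$, we get the same for $\mu^-$.

For a.e. $x\in\Omega'$ with $\mu(x)>0$ we now know that \eqref{contact} holds, that $z_t(x)\to z(x)$, and that $x$ is a Lebesgue point of $\mu-h$. At such a point $z(x)=0$ and the right-hand side of \eqref{dt} is bounded, so $z_t(x)\le C(x)\,t$. Since $\lambda/2-\bar p\ge0$ and $P_t\ge c\,t^{-2}$ on $B_t$, \eqref{cubic} follows.
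\end{proof}

\subsection{Absence of dust}

\begin{theorem}\label{t:main}
Let $\alpha\in(0,+\infty]$, $\beta>0$, and let $g\in L^2(G)$ satisfy \eqref{H}. Then every minimizer $(u,\mu)$ of $\Fb$ has $\mu=0$. In particular $F$ has a minimizer in $GSBV^2(\Omega)\cap L^1(\Omega)$.
\end{theorem}
\begin{proof}
Suppose that $\mu\ne0$. Changing signs if necessary, we may assume that $\mu^+\ne0$. By Proposition \ref{p:opt} there is $d>0$ such that the set
$$
A:=\{x\in\Omega\colon\mu(x)\ge d,\ z(x)=0\}
$$
has positive measure. Moreover, $A$ has a point of density one, which we take as the origin, such that for some $C_1>0$
\begin{equation}\label{C1}
\int_{B_t}z\,dx\le C_1t^3\qquad\text{for all small }t .
\end{equation}

\textit{Step 1: the competitor.} Let $U_R$, $c_0$, $C_0$ be as in Theorem \ref{t:part}. We set $\vartheta:=\min\{d,3c_0/16\}$ and fix $\eta>0$ so small that
\begin{equation}\label{eta}
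11\,C_0C_1\eta\le\frac\pi2c_0\vartheta,\qquad|K\chi_{B_1}-2\pi|\le\frac{\pi c_0}{2C_0}\quad\text{on }B_{4\eta}.
\end{equation}
This is possible because $K\chi_{B_1}$ is continuous and equals $2\pi$ at the origin. For large $R$ let $\ell:=\eta/R$, and for $y\in B_{2\eta\ell}$ define
$$
\nu:=\vartheta\,\chi_{A\cap B_\ell},\qquad V(x):=\frac1{\ell^2}\,U_R\Big(\frac{x-y}{\ell^2}\Big).
$$
The function $V$ vanishes outside $B_{4\eta\ell}\subset\Omega$, and
\begin{equation}\label{V}
m(V)\ge c_0\ell^2,\qquad\|V\|_{L^1}\le C_0\ell^2,\qquad\delta(V)=\frac{\ell^3}\eta\,R\,\delta(U_R)=o(\ell^3).
\end{equation}

We remove the dust $\nu$ and insert the particle $V$, that is, we consider $(u+V,\mu-\nu)\in\X$. We have $MS(u+V)\le MS(u)+\beta L(V)$ and, since $\vartheta\le d$, also $\|\mu-\nu\|=\|\mu\|-\int\nu\,dx$. Furthermore
$$
I(w+V-\nu-f)=I(w-f)-2\int p\,(V-\nu)\,dx+I(V)-2I(V,\nu)+I(\nu).
$$
Recalling that $p=\lambda/2-z$ and that $z=0$ on $A$, we obtain
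\begin{equation}\label{delta}
\Fb(u+V,\mu-\nu)-\Fb(u,\mu)\le\delta(V)+2\int zV\,dx-2I(V,\nu)+I(\nu).
\end{equation}

\textit{Step 2: the gain.} The origin is a density point of $A$, and $|K\chi_E|\le C|E|^{1/2}$ for every set $E$. Hence $(\vartheta\ell)^{-1}K\nu(\ell\,\cdot)\to K\chi_{B_1}$ uniformly as $\ell\to0$. By \eqref{eta}, for large $R$ we have $|K\nu-2\pi\vartheta\ell|\le\pi c_0\vartheta\ell/C_0$ on $B_{4\eta\ell}$. Then \eqref{V} and the choice of $\vartheta$ give
$$
I(V,\nu)=\int VK\nu\,dx\ge\pi c_0\vartheta\ell^3,\qquad I(\nu)\le\frac{16\pi}3\vartheta^2\ell^3\le\pi c_0\vartheta\ell^3 .
$$
So the last two terms in \eqref{delta} add up to at most $-\pi c_0\vartheta\ell^3$, for every $y\in B_{2\eta\ell}$.

\textit{Step 3: the loss.} We average over $y$. Since $z\ge0$, by \eqref{C1}, \eqref{V} and \eqref{eta} there is $y\in B_{2\eta\ell}$ such that
$$
2\int z|V|\,dx\le\frac{2\|V\|_{L^1}}{|B_{2\eta\ell}|}\int_{B_{4\eta\ell}}z\,dx\le\frac{32}\pi C_0C_1\eta\,\ell^3\le\frac\pi2c_0\vartheta\ell^3 .
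$$
For this $y$ the right-hand side of \eqref{delta} is at most $o(\ell^3)-\frac\pi2c_0\vartheta\ell^3$, which is negative for large $R$. This contradicts the minimality of $(u,\mu)$.

Therefore $\mu=0$, the function $u$ is admissible, and $F(u)=\min\Fb=\inf F$.
\end{proof}

\subsection{Convergence of minimization problems}
We finally relate $F$ to the constrained problems considered in the literature. For every $M>0$ the minimum of $F$ under the constraint $|u|\le M$ is attained, by Proposition \ref{p:amb}. Let $u_M$ be a minimizer.

\begin{corollary}\label{c:box}
Assume \eqref{H}. Every minimizing sequence $(u_k)$ for $F$ has a subsequence converging a.e. to a minimizer $u$, with $\Rad u_k\to\Rad u$ in $L^2(G)$ and $MS(u_k)\to MS(u)$. This applies in particular to $(u_{M_k})$, for any sequence $M_k\to+\infty$.
\end{corollary}
\begin{proof}
By Theorem \ref{t:relax}, a subsequence converges to a minimizer $(u,\mu)$ of $\Fb$, and $\mu=0$ by Theorem \ref{t:main}. Thus $u_k\wto u$ in $\Hm$ and, along a further subsequence, $u_k\to u$ a.e. Theorem \ref{t:relax}(iii) and Step 1 of its proof allow us to use Proposition \ref{p:amb}; alternatively, one applies that proposition to the truncations $u_k^M$. Either way, $MS(u)\le\liminf_kMS(u_k)$. Also $I(u-f)\le\liminf_kI(u_k-f)$. Since $F(u_k)\to F(u)$, both terms converge, and so $u_k\to u$ strongly in $\Hm$.

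By Theorem \ref{t:relax}(iii), the infimum of $F$ over bounded functions equals $\inf F$. Hence $F(u_M)\to\inf F$ as $M\to+\infty$.
\end{proof}

\begin{remark}
Assumption \eqref{H} is used only in Step 2 of Proposition \ref{p:opt}. We do not know whether minimizers of $\Fb$ can contain dust when $f$ is not a function. We also do not address the boundedness of the minimizers of $F$, the closedness of their jump sets, or the exact value of $\kappa$.
\end{remark}

\end{document}
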